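\documentclass[11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=1.1in,vmargin=1.03in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\interior}{\mathring M}
\newcommand{\ghat}{\widehat g}
\newcommand{\gstar}{g_*}
\newcommand{\dhat}{\hat d}
\newcommand{\Lhat}{\widehat L}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[A short proof of warped spectral splitting]
{A Short Proof of Warped Splitting under Spectral Ricci Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

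\begin{document}
\begin{abstract}
We give a short proof of the warped product splitting theorems of Sun,
Wang and Zhu at the spectral Ricci coefficient $(n-1)/(n-2)$, both along
a weighted minimizing line and from a compact boundary. The weighted
metric in these theorems may be incomplete. Earlier arguments meet this
difficulty with a Laplacian comparison for a distance that need not be
attained. We use no such comparison. A limit of almost minimizing curves,
taken in the arclength of the complete conformal metric, calibrates the
Busemann function. One variational computation along this limit then gives
subharmonicity, the gradient identity, and the boundary inequality.
A $C^2$ supersolution suffices, and connectedness of the boundary becomes
a conclusion.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

By the theorem of Cheeger and Gromoll \cite{CG71}, a complete manifold of
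nonnegative Ricci curvature that contains a line is a Riemannian product.
A number of recent papers ask how much of this rigidity survives when the
Ricci curvature is nonnegative only in a spectral sense.

To state the condition, let $\rho(x)$ be the least eigenvalue of the Ricci
tensor of $(M^n,g)$ at $x$, and put
\[
 L_\gamma:=-\gamma\Delta+\rho,\qquad \Delta=\operatorname{tr}\Hess .
\]
The spectral condition with coefficient $\gamma>0$ asks for a positive
function $u$ with $L_\gamma u\geq0$.

In the absence of boundary, and for $\gamma<4/(n-1)$, a complete manifold
with two ends that satisfies this condition is a product. This is due to
Antonelli--Pozzetta--Xu \cite{APX24} and
Catino--Mari--Mastrolia--Roncoroni \cite{CMMR25}. Hong--Wang \cite{HW26a}
reproved it with Busemann functions, assuming only a line that minimizes
$\int u^\gamma ds$. Product splittings for manifolds with boundary were
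obtained by Hong--Wang \cite{HW26b} and Antonelli--Li--Sweeney
\cite{ALS26}.

At $\gamma=(n-1)/(n-2)$ the metric can be warped. Sun--Wang--Zhu
\cite{SWZ26} proved that it must be a warped product if a certain
conformal metric is complete, and that this hypothesis cannot be dropped
for $n\geq4$. Mannella--Pozzetta \cite{MP26} independently settled the
two-ended case in dimension three by means of $\mu$-bubbles. The purpose
of this paper is to give a simpler proof of the main theorems of
\cite{SWZ26}.

We fix $n\geq3$ and keep the notation of that paper:
\begin{equation}\label{eq:parameters}
 m:=n-1,\qquad \beta:=\frac{n-1}{n-2},\qquad \theta:=\frac{n-3}{n-2},
 \qquad \ghat:=u^{2\beta}g,\qquad \gstar:=u^{-2\theta}g .
\end{equation}
Let $\Lhat$ and $L_*$ be the lengths for $\ghat$ and $\gstar$, and let
$\dhat$ be the distance of $\ghat$. A curve $\sigma:\R\to M$ of unit
$g$-speed is a \emph{weighted minimizing line} if
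$\Lhat(\sigma|_{[s,t]})=\dhat(\sigma(s),\sigma(t))$ whenever $s<t$.
The metric $\ghat$ is never assumed complete.

\begin{theorem}[Splitting along a weighted line]\label{thm:line}
Let $(M^n,g)$ be smooth, complete, connected and without boundary. Let
$u\in C^2(M)$ be positive, with $\gstar$ complete and
\begin{equation}\label{eq:hyp}
 -\beta\Delta u+\rho u\geq0 .
\end{equation}
If $\sigma$ is a weighted minimizing line, then
\begin{equation}\label{eq:splitting}
 (M,g)\cong(\R\times\Sigma,\,dt^2+a(t)^2h),\qquad u=Ca(t)^{-(n-2)},
\end{equation}
where $(\Sigma,h)$ is complete, connected and without boundary, $a$ is
smooth and positive, and $C>0$. The line is $\sigma(t)=(t,x_0)$ for some
$x_0\in\Sigma$. For all $t$,
\begin{equation}\label{eq:curvature}
 \rho=\Ric_g(\partial_t,\partial_t)=-(n-1)\frac{a''}{a}
     =\beta\frac{\Delta u}{u},\qquad
 \Ric_h\geq(n-2)\big((a')^2-aa''\big)h .
\end{equation}
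In particular $L_\beta u=0$.
\end{theorem}

The same proof covers two ends, without first constructing a line.

\begin{corollary}[Two ends]\label{cor:ends}
In Theorem~\ref{thm:line}, replace the existence of $\sigma$ by the
assumption that $M$ has at least two ends. Then \eqref{eq:splitting} and
\eqref{eq:curvature} hold with $\Sigma$ compact, so there are exactly two
ends.
\end{corollary}

When $M$ has a boundary $B$, we write $\nu$ for the inward unit normal and
$H=\operatorname{tr}_B\ip{\nabla_\cdot\nu}{\cdot}$.

\begin{theorem}[Splitting from a compact boundary]\label{thm:boundary}
Let $(M^n,g)$ be smooth, complete, connected and noncompact, with nonempty
compact boundary $B$. Let $u>0$ be $C^2$ up to $B$ and satisfy
\eqref{eq:hyp}. Assume that $\gstar$ is complete and that
\[
 q_B:=H+\beta\,\nu(\log u)\leq0\quad\text{on }B .
\]
Then $B$ is connected, $u$ equals a constant $C$ on $B$, and
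\[
 (M,g)\cong([0,\infty)\times B,\,dt^2+a(t)^2h),\qquad
 h=g|_B,\quad a(0)=1,\quad u=Ca(t)^{-(n-2)} .
\]
Moreover $q_B=0$, and \eqref{eq:curvature} holds for $t\geq0$.
\end{theorem}

These are Theorem~1.1, Corollary~1.2 and Theorem~1.3 of \cite{SWZ26},
where $u$ is assumed to be locally $C^{2,\alpha}$ and $B$ to be connected.

We now explain what is simplified. As in \cite{CG71,EH84,HW26a,SWZ26}, the
aim is a harmonic Busemann function $b$, here with $|\nabla b|=u^\beta$.
The work lies in proving that Busemann functions are subharmonic. Both
\cite{HW26a} and \cite{SWZ26} deduce this from a Laplacian comparison for
$\dhat$, and must treat separately the case where $\dhat$ is not attained.
In \cite{SWZ26} this requires approximating $\ghat$ by complete metrics,
proving that the limiting rays are proper, building upper supports from
an $n$-parameter variation and a conformal Bakry--\'Emery identity, and
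passing to distributions. The case distinction is made for the distance
to a point, again for the distance to $B$, and a third time for the
Busemann function of the boundary ray. Further arguments produce lines and
rays and prove $|\nabla b|=u^\beta$.

All of this is replaced by two observations.
\begin{enumerate}
\item One should pass to the limit before differentiating, and do so in
$\gstar$-arclength. Almost minimizing curves always exist. In this
parametrization they converge to a curve along which $b$ grows at the
maximal rate, and the limit automatically has infinite $\gstar$-length.
\item If $\varphi$ touches $b$ from above at the initial point of this
curve, then each initial arc minimizes $\varphi(c(0))+\Lhat(c)$ among
curves $c$ with the same terminal point. The first variation gives
$|\nabla\varphi|=u^\beta$, and the second gives $\Delta\varphi\geq0$.
Letting the terminal point slide on $B$ adds only a positive multiple of
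$q_B$.
\end{enumerate}

Several ingredients are borrowed. Calibrated curves come from weak KAM
theory \cite{FM07}. Lee \cite{Lee17} used that theory to prove a different
warped splitting theorem, and Cheng--Wei \cite{CW24} estimated Laplacians
of weak KAM solutions along calibrated curves. Arguing along inextendible
curves of infinite affine length is also familiar from Galloway's null
splitting theorem \cite{Gal00}. The second variation of weighted length is
used as in Shen--Ye \cite{SY96} and \cite{HW26a,HW26b,ALS26}, with the
variation fields of \cite{SWZ26}. The role of $L_*$ goes back to Wylie
\cite{Wyl17}, and a dual length plays the same role in
Assouline--Mazzucchelli \cite{AM26}; both assume that the metric containing
the line is complete. Harmonic replacement is the classical companion of
the maximum principle in this subject (compare \cite{CG71,EH84}), and
comparing a Busemann function with the distance to $B$ follows Kasue
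\cite{Kas83}. The concluding Bochner computation is that of Li--Wang
\cite[Lemma~4.1]{LW06} and \cite{SWZ26}. We prove every step, quoting only
textbook Riemannian geometry and linear elliptic theory.

Section~\ref{sec:curves} establishes the two observations.
Section~\ref{sec:harmonic} derives the harmonic function from them, and
Section~\ref{sec:flow} obtains the warped product.

\section{Weighted length and calibrated curves}\label{sec:curves}

In this section we construct calibrated curves and compute the variation
of weighted length along them. We assume that $M$ is connected, possibly
with boundary, that $u\in C^2(M)$ is positive and satisfies
\eqref{eq:hyp}, and that $\gstar$ is complete. Inner products, derivatives
and curvature refer to $g$, and $\interior$ is the interior of $M$.

Put $v:=u^\beta$, so that $\Lhat(c)=\int_c v\,ds$. From
\eqref{eq:parameters},
\begin{equation}\label{eq:algebra}
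 v\,ds_g=u^2\,ds_{\gstar},\qquad v^{1-2/m}=u^\theta,\qquad
 \Delta v=\beta\frac{\Delta u}{u}\,v+\frac{|\nabla v|^2}{mv}.
\end{equation}
Thus \eqref{eq:hyp} says that
\begin{equation}\label{eq:hyp-v}
 \Delta v-v\Ric(X,X)\leq\frac{|\nabla v|^2}{mv}
 \qquad\text{for all unit vectors }X .
\end{equation}

A function $f$ is \emph{dominated} if $f(y)-f(x)\leq\dhat(x,y)$ for all
$x,y$. A locally Lipschitz curve $\eta$ is \emph{calibrated} by a dominated
function $f$ if
\[
 f(\eta(t))-f(\eta(s))=\Lhat(\eta|_{[s,t]})\qquad(s<t).
\]
This does not depend on the parametrization.

Call a sequence $p_j$ \emph{divergent} if it eventually leaves each compact
set. By a \emph{Busemann function} we mean a locally uniform limit of
functions $k_j-\dhat(\cdot,p_j)$, with $k_j\in\R$ and $p_j$ divergent. Such
a limit is dominated. Since $\dhat$ induces the topology of $M$, the
Arzel\`a--Ascoli theorem gives a convergent subsequence whenever these
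functions are bounded at one point.

When $B=\partial M$ is nonempty and compact we set $r:=\dhat(\cdot,B)$.
Then $-r$ is dominated, and $r>0$ exactly on $\interior$.

\subsection{Limits of almost minimizing curves}

\begin{lemma}[Calibrated curves]\label{lem:curves}
\leavevmode
\begin{enumerate}
\item[(i)] If $b$ is a Busemann function, then from every $x\in M$ there
issues a curve of infinite $\gstar$-length calibrated by $b$.
\item[(ii)] If $B$ is nonempty and compact, then from every
$x\in\interior$ there issues a curve calibrated by $-r$ that either has
infinite $\gstar$-length or ends on $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases the function $f$ in question is a locally uniform limit of
functions $f_j=k_j-\dhat(\cdot,A_j)$, with $A_j=\{p_j\}$ or $A_j=B$. Choose
curves $c_j:[0,\Lambda_j]\to M$ from $x$ to $A_j$, parametrized by
$\gstar$-arclength, with $\Lhat(c_j)\leq\dhat(x,A_j)+1/j$.

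Closed $\gstar$-balls are compact. Hence, along a subsequence,
$\Lambda_j\to\Lambda\in(0,\infty]$ and $c_j$ converges locally uniformly on
$[0,\Lambda)$ to a curve $\eta$ with $|\dot\eta|_{\gstar}\leq1$. In case
(i) we have $\Lambda=\infty$, because $p_j$ diverges. In case (ii), if
$\Lambda<\infty$, then $d_{\gstar}(\eta(\lambda),B)\leq\Lambda-\lambda$, so
$\eta$ has an endpoint on $B$.

Fix $\lambda<\Lambda$. The part of $c_j$ after time $\lambda$ joins
$c_j(\lambda)$ to $A_j$, so by \eqref{eq:algebra}
\[
 f_j(c_j(\lambda))-f_j(x)=\dhat(x,A_j)-\dhat(c_j(\lambda),A_j)
 \geq\Lhat(c_j|_{[0,\lambda]})-\frac1j
 =\int_0^\lambda u(c_j)^2-\frac1j .
\]
Let $j\to\infty$ and use that $f$ is dominated:
\[
 \int_0^\lambda u(\eta)^2\leq f(\eta(\lambda))-f(x)
 \leq\Lhat(\eta|_{[0,\lambda]})
 =\int_0^\lambda u(\eta)^2\,|\dot\eta|_{\gstar}
 \leq\int_0^\lambda u(\eta)^2 .
\]
Equality holds throughout. Thus $\eta$ is calibrated and
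$|\dot\eta|_{\gstar}=1$ almost everywhere, so $L_*(\eta)=\Lambda$.
\end{proof}

\subsection{Variation with a free initial point}

We say that $\varphi$ \emph{touches $f$ from above} at $x$ if $\varphi$ is
$C^2$ near $x$, $\varphi\geq f$ near $x$, and $\varphi(x)=f(x)$.

\begin{lemma}[Test functions]\label{lem:variation}
Let $\eta:[0,\ell]\to M$, $\ell>0$, have unit $g$-speed and be calibrated
by a dominated function $f$. Let $\varphi$ touch $f$ from above at
$x=\eta(0)\in\interior$.
\begin{enumerate}
\item[(i)] If $\eta$ lies in $\interior$, then
\[
 \nabla\varphi(x)=v(x)\dot\eta(0),\qquad
 \Delta\varphi(x)\geq-\frac{m\,v(x)^{2/m}}{L_*(\eta)} .
\]
\item[(ii)] If $f=-r$, $\eta(\ell)\in B$ and $q_B\leq0$, then
$\Delta\varphi(x)\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider curves $c$ that start near $x$ and end at $\eta(\ell)$ in case
(i), or anywhere on $B$ in case (ii). For these,
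\[
 J(c):=\varphi(c(0))+\Lhat(c)\geq f(c(0))+\Lhat(c)\geq f(\eta(\ell))
 =J(\eta).
\]
In case (ii) we extend $g$ and $u$ slightly across $B$ and allow $c$ to
leave $M$. The inequality persists, since $c$ has an initial arc in $M$
that ends on $B$. In both cases $\eta$ is a shortest curve for the $C^2$
metric $\ghat$, hence a reparametrized geodesic, of class $C^3$.

\smallskip\noindent
\emph{First variation.}
Write $T=\dot\eta$, and let primes denote derivatives along $\eta$. For a
variation with field $V$,
\[
 0=\delta J=\ip{\nabla\varphi-vT}{V}(0)+\ip{vT}{V}(\ell)
   +\int_0^\ell\ip{\nabla v-(vT)'}{V}\,ds .
\]
Therefore
\begin{equation}\label{eq:first}
 (vT)'=\nabla v,\qquad \nabla\varphi(x)=vT(0),
\end{equation}
and $T(\ell)=-\nu$ in case (ii). The first equation gives
$T'=\nabla^\perp v/v$, where $\perp$ is the component orthogonal to $T$.
The function $\varphi(\eta(s))-\varphi(x)-\int_0^sv$ is nonnegative for
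small $s\geq0$ and vanishes to first order at $0$. As
$T'(0)\perp\nabla\varphi(x)$, its second derivative there gives
\begin{equation}\label{eq:tangential}
 \Hess\varphi(T,T)\geq v'\qquad\text{at }s=0 .
\end{equation}

\smallskip\noindent
\emph{Second variation.}
Let $c_\varepsilon$ be a variation with field $V$ and acceleration
$W=\nabla_\varepsilon\partial_\varepsilon c$. At $\varepsilon=0$,
\[
 \partial_\varepsilon|\dot c_\varepsilon|=\ip{V'}{T},\qquad
 \partial_\varepsilon^2|\dot c_\varepsilon|
 =|(V')^\perp|^2-\ip{R(V,T)T}{V}+\ip{W'}{T}.
\]
Differentiate $v(c_\varepsilon)|\dot c_\varepsilon|$ twice. By
\eqref{eq:first}, the terms containing $W$ add up to $\ip{vT}{W}'$. The
resulting boundary term at $s=0$ cancels the term $\ip{\nabla\varphi}{W}$
coming from $\varphi(c_\varepsilon(0))$. Hence
\begin{equation}\label{eq:second}
 0\leq\delta^2J=\Hess\varphi(V,V)(0)+\ip{vT}{W}(\ell)+\int_0^\ell I(V)\,ds,
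\end{equation}
where
\[
 I(V):=v|(V')^\perp|^2-v\ip{R(V,T)T}{V}+\Hess v(V,V)+2V(v)\ip{V'}{T}.
\]

Let $E_1,\dots,E_m$ be an orthonormal frame of $T^\perp$ that is parallel
for the normal connection, so that $E_i'=-(E_i(v)/v)\,T$. Take
$V_i=\xi E_i$ with $\xi=v^{-1/m}\zeta$, where $\zeta\in C^2[0,\ell]$ and
$\zeta(0)=1$. Using $\Hess v(T,T)=v''-|\nabla^\perp v|^2/v$, then
\eqref{eq:hyp-v} and \eqref{eq:algebra}, we find
\begin{align*}
 \sum_iI(V_i)
 &=mv(\xi')^2+\xi^2\Big(\Delta v-v\Ric(T,T)-v''
      -\frac{|\nabla^\perp v|^2}{v}\Big)\\
 &\leq mv(\xi')^2+\xi^2\Big(\frac{(v')^2}{mv}-v''\Big)\\
 &=mv\Big(\xi'+\frac{v'}{mv}\,\xi\Big)^2-(\xi^2v')'
  \;=\;m\,u^\theta(\zeta')^2-(\xi^2v')' .
\end{align*}
Sum \eqref{eq:second} over $i$. The terms at $s=0$ are
$\xi^2\big(\Delta\varphi-\Hess\varphi(T,T)+v'\big)$, which is at most
$\xi^2\Delta\varphi$ by \eqref{eq:tangential}. So, provided the $V_i$ come
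from variations with the permitted terminal points,
\begin{equation}\label{eq:master}
 0\leq v(x)^{-2/m}\Delta\varphi(x)+m\int_0^\ell u^\theta(\zeta')^2\,ds
   +\Big[\sum_i\ip{vT}{W_i}-\xi^2v'\Big]_{s=\ell}.
\end{equation}

\smallskip\noindent
\emph{The two choices of $\zeta$.}
In case (i), take $\zeta(s)=L_*(\eta|_{[s,\ell]})/L_*(\eta)$ and the
variations $\exp_\eta(\varepsilon V_i)$. The bracket vanishes. Since
$\zeta'=-u^{-\theta}/L_*(\eta)$, the integral equals $1/L_*(\eta)$.

In case (ii), take $\zeta\equiv1$, so the integral vanishes. Each
$V_i(\ell)$ is tangent to $B$, so we can choose a variation whose terminal
point moves in $B$; for instance, use the exponential map of a metric for
which $B$ is totally geodesic. At $s=\ell$ we then have
$\ip{T}{W_i}=-\ip{\nu}{W_i}=\ip{\nabla_{V_i}\nu}{V_i}$ and $v'=-\nu(v)$.
The bracket equals $\xi^2\big(vH+\nu(v)\big)=\xi^2v\,q_B\leq0$.
\end{proof}

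\section{Subharmonicity and the harmonic function}\label{sec:harmonic}

We next combine the two lemmas with the maximum principle. A continuous
function $f$ on an open subset of $\interior$ is called \emph{subharmonic}
if $\Delta\varphi(x)\geq0$ whenever $\varphi$ touches $f$ from above at a
point $x$ of that set.

\begin{lemma}[Subharmonicity]\label{lem:sub}
If $M$ has no boundary, every Busemann function is subharmonic. Under the
hypotheses of Theorem~\ref{thm:boundary}, $-r$ is subharmonic on
$\interior$, and a Busemann function $b$ with $b|_B\leq0$ is subharmonic on
$\{b>0\}$.
\end{lemma}

\begin{proof}
Let $\varphi$ touch the function from above at $x$, and take the curve from
$x$ given by Lemma~\ref{lem:curves}. The function strictly increases along
it. So the curve for $b$ never meets $B$, and the curve for $-r$ can meet
$B$ only at its endpoint. If the curve has infinite $\gstar$-length, apply
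Lemma~\ref{lem:variation}(i) to longer and longer initial arcs. Otherwise
apply Lemma~\ref{lem:variation}(ii).
\end{proof}

\begin{lemma}[Harmonic replacement]\label{lem:touch}
Let $f^+$ and $f^-$ be subharmonic near $x\in\interior$, with
$f^++f^-\leq0$ and equality at $x$. Then, near $x$, the function $f^+=-f^-$
is smooth and harmonic.
\end{lemma}

\begin{proof}
Let $D$ be a geodesic ball about $x$, so small that
$\psi=d_g(x,\cdot)^2$ is smooth with $\Delta\psi>0$ on $\overline D$. Let
$h^\pm$ be the harmonic functions on $D$ with boundary values $f^\pm$. Then
$f^\pm\leq h^\pm$. Otherwise $f^\pm-h^\pm+\varepsilon\psi$ would have an
interior maximum for some small $\varepsilon>0$, although
$\Delta(h^\pm-\varepsilon\psi)<0$.

The harmonic function $h^++h^-$ is thus nonpositive on $\partial D$ and
nonnegative at $x$. By the strong maximum principle it vanishes, so
$f^++f^-=0$ on $\partial D$. The same applies to every smaller concentric
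ball, so $f^++f^-=0$ on $D$. Finally, $f^+\leq h^+=-h^-\leq-f^-=f^+$.
\end{proof}

\begin{proposition}[The harmonic function]\label{prop:harmonic}
Under the hypotheses of Theorem~\ref{thm:line}, Corollary~\ref{cor:ends}
or Theorem~\ref{thm:boundary}, there is $b\in C^\infty(M)$ with
\begin{equation}\label{eq:b}
 \Delta b=0,\qquad |\nabla b|=v .
\end{equation}
In Theorem~\ref{thm:line}, $\dot\sigma=\nabla b/v$. In
Theorem~\ref{thm:boundary}, $b=r$ and $\nabla b/v=\nu$ on $B$.
\end{proposition}

\begin{proof}
\emph{Without boundary.}
We first find a point $o$ and divergent sequences $p_j^\pm$ with
\begin{equation}\label{eq:excess}
 \dhat(p_j^-,o)+\dhat(o,p_j^+)-\dhat(p_j^-,p_j^+)\longrightarrow0 .
\end{equation}
Given a line, let $o=\sigma(0)$. Neither half of $\sigma$ stays in a
compact set $K$, since otherwise $|t|\min_Kv\leq\max_K\dhat(o,\cdot)$ for
arbitrarily large $|t|$. So we can take $p_j^\pm$ on the two halves, and
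the left side of \eqref{eq:excess} is zero. Given two ends, take $p_j^\pm$
diverging in two different components of the complement of a compact set
$K$. A curve from $p_j^-$ to $p_j^+$ that is within $1/j$ of minimizing
$\Lhat$ meets $K$ at some $o_j$. Pass to a subsequence with $o_j\to o$.

Along a further subsequence, $\dhat(o,p_j^\pm)-\dhat(\cdot,p_j^\pm)$
converges to a Busemann function $b^\pm$ with $b^\pm(o)=0$. The triangle
inequality and \eqref{eq:excess} give $b^++b^-\leq0$. The zero set of
$b^++b^-$ is nonempty and closed, and it is open by Lemmas~\ref{lem:sub}
and~\ref{lem:touch}. Hence it is all of $M$, and $b:=b^+$ is smooth and
harmonic.

A calibrated curve issues from every point, so
Lemma~\ref{lem:variation}(i) with $\varphi=f=b$ gives $|\nabla b|=v$. In
the case of a line, $\sigma$ is calibrated by $b$, because the points
$p_j^+$ go to infinity along it. The same lemma gives
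$\dot\sigma=\nabla b/v$.

\smallskip\noindent
\emph{With boundary.}
Let $p_j$ be any divergent sequence. The functions
$r(p_j)-\dhat(\cdot,p_j)$ are at most $r$ and have maximum $0$ on $B$. A
subsequence therefore converges to a Busemann function $b\leq r$ with
$\max_Bb=0$. Follow a calibrated curve from a point of $B$ where $b=0$. At
any later point $y$, the value $b(y)$ is the weighted length travelled, so
$b(y)>0$ and $b(y)\geq r(y)$.

Thus $Z=\{b=r\}\cap\interior$ is nonempty. It is closed in $\interior$.
Since $b>0$ on $Z$, it is open by Lemmas~\ref{lem:sub}
and~\ref{lem:touch}, applied to $b$ and $-r$. As $\interior$ is connected,
$b=r$ is smooth and harmonic on $\interior$, and $|\nabla b|=v$ as before.

A harmonic function that is continuous up to a smooth boundary and
vanishes there is smooth up to that boundary
\cite[Lemma~6.18 and Theorem~6.19]{GT}. So $b\in C^\infty(M)$. Since $b=0$
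on $B$ and $b\geq0$, we get $\nabla b=v\nu$ on $B$.
\end{proof}

\begin{remark}[Comparison with the classical argument]
Completeness of $\gstar$ entered only in Lemma~\ref{lem:curves}, and
completeness of $g$ has not yet been used. We never needed to know whether
$\dhat$ is attained between two given points, which is why the
incompleteness of $\ghat$ requires no attention. For constant $u$ this is
a proof of the harmonicity step of Cheeger and Gromoll. The general case
essentially adds just the terms in Lemma~\ref{lem:variation} that contain
derivatives of $v$.
\end{remark}

\section{The equality case and the normal flow}\label{sec:flow}

It remains to read off the geometry from \eqref{eq:b}. Note that
$v=|\nabla b|$, and hence $u$, is now known to be smooth. Put
$N=\nabla b/v$, and let $\perp$ refer to $N$.

\begin{lemma}[Bochner equality]\label{lem:bochner}
If \eqref{eq:hyp} and \eqref{eq:b} hold, then
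\[
 \nabla^\perp v=0,\qquad
 \Hess b|_{N^\perp}=-\frac{N(v)}{m}\,g|_{N^\perp},\qquad
 \Ric(N,N)=\rho=\beta\frac{\Delta u}{u}.
\]
\end{lemma}

\begin{proof}
Differentiating $|\nabla b|=v$ gives $\Hess b(N,\cdot)=dv$. Since
$\Delta b=0$, the restriction of $\Hess b$ to $N^\perp$ has trace $-N(v)$.
If $S$ is the trace-free part of this restriction, then
\[
 |\Hess b|^2=\Big(1+\frac1m\Big)N(v)^2+2|\nabla^\perp v|^2+|S|^2 .
\]
Insert this and the last identity of \eqref{eq:algebra} into the Bochner
formula $v\Delta v+|\nabla v|^2=|\Hess b|^2+v^2\Ric(N,N)$. The result is
\[
 0=|S|^2+\Big(1-\frac1m\Big)|\nabla^\perp v|^2
   +v^2\Big(\Ric(N,N)-\beta\frac{\Delta u}{u}\Big).
\]
As $m\geq2$ and $\Ric(N,N)\geq\rho\geq\beta\Delta u/u$, each term vanishes.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:line} and~\ref{thm:boundary}]
Call the connected components of the level sets of $b$ \emph{leaves}. They
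are closed subsets of $M$ and embedded hypersurfaces without boundary,
hence complete. In Theorem~\ref{thm:line}, let $\Sigma$ be the leaf through
$x_0=\sigma(0)$ and let $\mathcal I=\R$. In Theorem~\ref{thm:boundary}, let
$\Sigma$ be a component of $B=b^{-1}(0)$ and let $\mathcal I=[0,\infty)$.
The flow $\Phi_t$ of the unit field $N$ exists for $t\in\mathcal I$,
because $g$ is complete and, in the boundary case, $b$ increases along the
flow. Define
\[
 F:\mathcal I\times\Sigma\to M,\qquad F(t,x)=\Phi_t(x).
\]

By Lemma~\ref{lem:bochner}, $v$ is constant on leaves, so $N^\flat=db/v$ is
closed. Cartan's formula gives $\mathcal L_NN^\flat=0$, and hence the flow
preserves $N^\perp$. So $F$ is a local diffeomorphism and $\Phi_t(\Sigma)$
is an open subset of a leaf. It is the whole leaf: apply $\Phi_{-t}$ if
$\mathcal I=\R$, and use compactness of $\Sigma$ otherwise. In particular
$b\circ F$ and $v\circ F$ depend only on $t$. The first is strictly
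increasing, so $F$ is injective.

The image of $F$ is a union of leaves and also a union of maximal flow
lines. The same is then true of its complement. Any set with these two
properties is open, since flowing a leaf for short times fills a
neighborhood of it. As $M$ is connected, $F$ is a diffeomorphism onto $M$.
In the boundary case this also shows that $B=\Sigma$.

Write $F^*g=dt^2+h_t$. By Lemma~\ref{lem:bochner},
\[
 \partial_th_t=\frac2v\,\Hess b|_{N^\perp}=-\frac2m\,\frac{v'}{v}\,h_t .
\]
Thus $h_t=a^2h$ with $h=g|_\Sigma$ and $a=(v(t)/v(0))^{-1/m}$. Equivalently,
$u=Ca^{-(n-2)}$ with $C=u|_\Sigma$. In Theorem~\ref{thm:line}, $\sigma$ is
an integral curve of $N$, so $\sigma(t)=F(t,x_0)$. In
Theorem~\ref{thm:boundary}, $H=ma'(0)=-\nu(\log v)$, that is, $q_B=0$.

Finally, the Ricci tensor of a warped product satisfies
\[
 \Ric_g(\partial_t,\partial_t)=-m\frac{a''}{a},\qquad
 \Ric_g|_{T\Sigma}=\Ric_h-\big(aa''+(m-1)(a')^2\big)h .
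\]
The first formula and Lemma~\ref{lem:bochner} give the equalities in
\eqref{eq:curvature}. The second, together with
$\Ric_g|_{T\Sigma}\geq\rho\,a^2h=-m\,aa''h$, gives the bound on $\Ric_h$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ends}]
Proposition~\ref{prop:harmonic} provides $b$, and the preceding proof
applies with $\Sigma$ any leaf. Suppose that $\Sigma$ is noncompact, and
let $K\subset\Sigma$ be compact. Every point outside $[-j,j]\times K$ is
joined within the complement, by a vertical segment, to one of the
connected slabs $\{\pm t>j\}$. A vertical line over a point of
$\Sigma\setminus K$ joins the two slabs. So the complement is connected
and $M$ has only one end, a contradiction. Hence $\Sigma$ is compact and
$M$ has exactly two ends.
\end{proof}

\begin{thebibliography}{CMMR25}

\bibitem[ALS26]{ALS26}
G.~Antonelli, Y.~Li, and P.~Sweeney Jr.,
\emph{Rigidity and flexibility under spectral Ricci lower bounds and
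mean-convex boundary}, arXiv:2605.11384.

\bibitem[AM26]{AM26}
R.~Assouline and M.~Mazzucchelli,
\emph{Absence of free-time minimizers for $N$-body problems and a splitting
theorem}, arXiv:2610.00959.

\bibitem[APX24]{APX24}
G.~Antonelli, M.~Pozzetta, and K.~Xu,
\emph{A sharp spectral splitting theorem}, arXiv:2412.12707.

\bibitem[CG71]{CG71}
J.~Cheeger and D.~Gromoll,
\emph{The splitting theorem for manifolds of nonnegative Ricci curvature},
J. Differential Geom. \textbf{6} (1971), 119--128.

\bibitem[CMMR25]{CMMR25}
G.~Catino, L.~Mari, P.~Mastrolia, and A.~Roncoroni,
\emph{Criticality, splitting theorems under spectral Ricci bounds and the
topology of stable minimal hypersurfaces}, arXiv:2412.12631.

\bibitem[CW24]{CW24}
W.~Cheng and W.~Wei,
\emph{A geometric approach to Mather quotient problem}, arXiv:2409.00958.

\bibitem[EH84]{EH84}
J.-H.~Eschenburg and E.~Heintze,
\emph{An elementary proof of the Cheeger--Gromoll splitting theorem},
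Ann. Global Anal. Geom. \textbf{2} (1984), 141--151.

\bibitem[FM07]{FM07}
A.~Fathi and E.~Maderna,
\emph{Weak KAM theorem on non compact manifolds},
NoDEA Nonlinear Differential Equations Appl. \textbf{14} (2007), 1--27.

\bibitem[Gal00]{Gal00}
G.~J.~Galloway,
\emph{Maximum principles for null hypersurfaces and null splitting
theorems}, Ann. Henri Poincar\'e \textbf{1} (2000), 543--567.

\bibitem[GT01]{GT}
D.~Gilbarg and N.~S.~Trudinger,
\emph{Elliptic partial differential equations of second order},
Springer, 2001.

\bibitem[HW26a]{HW26a}
H.~Hong and G.~Wang,
\emph{Spectral splitting theorem and ends of minimal hypersurfaces},
arXiv:2605.14931.

\bibitem[HW26b]{HW26b}
H.~Hong and G.~Wang,
\emph{A splitting theorem for manifolds with spectral nonnegative Ricci
curvature and mean-convex boundary}, J. Funct. Anal. (2026).

\bibitem[Kas83]{Kas83}
A.~Kasue,
\emph{Ricci curvature, geodesics and some geometric properties of
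Riemannian manifolds with boundary},
J. Math. Soc. Japan \textbf{35} (1983), 117--131.

\bibitem[Lee17]{Lee17}
P.~W.~Y.~Lee,
\emph{A warped product splitting theorem through weak KAM theory},
arXiv:1712.08896.

\bibitem[LW06]{LW06}
P.~Li and J.~Wang,
\emph{Weighted Poincar\'e inequality and rigidity of complete manifolds},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{39} (2006), 921--982.

\bibitem[MP26]{MP26}
S.~Mannella and M.~Pozzetta,
\emph{Sharp warped product spectral splitting and applications},
arXiv:2612.02254.

\bibitem[SWZ26]{SWZ26}
Y.~Sun, C.~Wang, and G.~Zhu,
\emph{Warped product splitting under spectral Ricci curvature},
arXiv:2611.40893.

\bibitem[SY96]{SY96}
Y.~Shen and R.~Ye,
\emph{On stable minimal surfaces in manifolds of positive bi-Ricci
curvatures}, Duke Math. J. \textbf{85} (1996), 109--116.

\bibitem[Wyl17]{Wyl17}
W.~Wylie,
\emph{A warped product version of the Cheeger--Gromoll splitting theorem},
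Trans. Amer. Math. Soc. \textbf{369} (2017), 6661--6681.

\end{thebibliography}
\end{document}
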